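\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\def\demo{\noindent{\bf Proof. }}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\pp{{\mathbb P}}
\def\cT{{\mathcal T}}
\def\cX{{\mathcal X}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cS{{\mathcal S}}

\begin{document}

\begin{center}
{\Large\sc Homaloidal mosaic Hankel determinants}
\footnotetext{2020 {\it Mathematics Subject Classification}: 13C40, 14E05, 14E07, 14J70, 14M12, 14N05, 15B05.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
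\end{center}

\begin{abstract}
We determine which generic block Hankel determinants are homaloidal and which have vanishing Hessian. The answer is governed by the Fibonacci numbers. It covers the catalecticants of every size and leap, and settles a question and the parabolism conjecture of Mostafazadehfard and Simis. We then consider $m\times m$ determinants made of $r\geq 2$ Hankel blocks of arbitrary widths $n_1\leq\cdots\leq n_r$. If more than half of the widths are large in terms of $r$, the determinant is never homaloidal, and its Hessian is nonzero exactly when $(r-1)(n_r+1)\leq 2(m-1)$. The same inequality then decides whether the ramification divisors of projections of the rational normal scroll $S(n_1,\ldots,n_r)$ vary maximally. In each even dimension it does so for all but finitely many scrolls.
\end{abstract}

\section{Introduction}

The partial derivatives of a complex form $f$ define a rational self-map of projective space, its {\em polar map}. Write $\delta(f)$ for the degree of this map, with $\delta(f)=0$ if it is not dominant. The two smallest values are the classical ones: $\delta(f)=0$ says that the Hessian determinant $H(f)$ vanishes, and $\delta(f)=1$ says that $f$ is {\em homaloidal}. Both properties are hard to decide for an infinite family of forms (see \cite{CRS}, \cite{Do}, \cite{EKP}).

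Mostafazadehfard and Simis \cite{MS} looked for homaloidal forms among the determinants of structured matrices. Their main class is that of the generic {\em $r$-leap catalecticants}
$$\mathcal C_{m,r}=(x_{ri+j})_{0\leq i,j<m},\qquad 1\leq r\leq m,$$
which lead from the Hankel matrix to the generic one.

\begin{Question}[\cite{MS}]\label{q1}\rm
For which $m$ and $r$ is $\det\mathcal C_{m,r}$ homaloidal?
\end{Question}

They showed, with computer assistance, that $\det\mathcal C_{3,2}$ and $\det\mathcal C_{4,3}$ are homaloidal, and they expected the answer to be $r\in\{m-1,m\}$. They also conjectured that $\det\mathcal C_{m,r}$ is always {\em parabolic}: its Hessian is nonzero and is divisible by it, the multiplicity being the expected one in the sense of Segre. The case $r=1$ of the question has since been settled in \cite{CMRS} and \cite{No}, the latter showing that the degree is a Catalan number.

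If the columns of $\mathcal C_{m,r}$ are sorted by residue modulo $r$, the matrix becomes a row of $r$ independent Hankel blocks of nearly equal widths. It is natural to allow any widths $n_1\leq\cdots\leq n_r$ with sum $m$. We will see that the polar map of such a determinant is the map, studied by Deopurkar, Duryev and Patel \cite{DDP}, that sends a projection of the scroll $S(n_1,\ldots,n_r)$ onto $\pp^r$ to its ramification divisor. These authors prove dominance for balanced scrolls of large degree, and find non-dominant scrolls in every dimension $r\geq4$. This raises a second question.

\begin{Question}\label{q2}\rm
For which widths is the polar map dominant, and for which is it birational?
\end{Question}

We answer the first question completely and the second one for large widths. The contents are as follows.

Section 2 converts the polar degree into a count of critical points, identifies the Hessian with a second difference operator, and makes the connection with scrolls.

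Section 3 treats blocks of nearly equal sizes, with any number of block rows. For catalecticants, Theorem~\ref{main1} says that $\det\mathcal C_{m,r}$ is homaloidal if and only if
$$(m-1,r-1)\ \text{ is a multiple of }(F_{2i+2},F_{2i+1})\ \text{ or equals }(F_{2i+1},F_{2i})$$
for some $i\geq0$, where $F_0=0,F_1=1,\ldots$ are the Fibonacci numbers. In all other cases the Hessian vanishes if and only if $m-1<\varphi\,(r-1)$, where $\varphi=(1+\sqrt5)/2$. Apart from $r=m$, the homaloidal pairs $(m,r)$ thus begin
$$(2,1),\ (3,2),\ (4,3),\ (6,4),\ (7,5),\ (9,6),\ (10,7),\ (13,9),\ (14,9),\ \ldots,$$
while $\det\mathcal C_{m,m-1}$ has vanishing Hessian for all $m\geq5$. So the expected answer fails in both directions, and the parabolism conjecture fails with it. Theorem~\ref{parabolic} shows that for $m\geq 3$ the conjecture does hold whenever the Hessian is nonzero.

Section 4 treats arbitrary widths. A dimension count shows that the Hessian vanishes unless $(r-1)(n_r+1)\leq2(m-1)$. Theorem~\ref{main2} proves that there is no other obstruction, and that the polar map is never birational, once more than half of the widths are at least $10r^3$. For even $r$ the inequality characterizes dominance as soon as $m\geq10r^4$, however uneven the widths may be.

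Some of the ideas have known antecedents. Passing from a space of matrices to its annihilator by inversion is standard in Gaussian maximum likelihood estimation \cite{SU}. The reflection of Section 3 is related to the castling transformation \cite{SK}, and its arithmetic is the one that governs Steiner bundles on the plane (\cite{Br}, \cite{Hu}). Lemma~\ref{cycles} is a periodic, piecewise linear relative of the interlacing theorem of \cite{SW}. No proof depends on a computer calculation.

\section{Preliminaries}

\subsection{Mosaic Hankel matrices}

The ground field is $\CC$. A {\sc type} is a list $\nu=(n_1\leq\cdots\leq n_r)$ of positive integers, called {\sc widths}; exponents denote repetition. Put $m=\sum n_j$ and $q=m-r$. The type is {\sc balanced} if $n_r-n_1\leq1$. For types with the same $m$ and $r$, we write $\nu'\succeq\nu$ if $n'_1+\cdots+n'_i\leq n_1+\cdots+n_i$ for all $i$. The balanced type is the least one.

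To a width $n$ we attach three spaces with distinguished bases,
$$V_-(n)=\langle e_1,\ldots,e_{n-1}\rangle,\qquad V(n)=\langle e_{1/2},\ldots,e_{n-1/2}\rangle,\qquad V_+(n)=\langle e_0,\ldots,e_n\rangle.$$
Their direct sums over the widths of $\nu$ are denoted $V_-,V,V_+$, and have dimensions $q,m,m+r$. The commuting operators $u,v\colon V_-\to V\to V_+$ respectively raise and lower indices by $1/2$. Put $Q=(u,-v)\colon V_-^2\to V$.

We use two facts on $m\times q$ matrix pencils under $GL_m\times GL_q$, with $q<m$. The pencil $(u,v)$ of balanced type has a dense orbit, and the pencil of type $\nu'$ lies in the orbit closure of that of type $\nu$ whenever $\nu'\succeq\nu$ (\cite{DE}, \cite{Po}).

Let $m\geq2$ and $1\leq s\leq m$. The {\sc mosaic Hankel matrix} $\cH(\nu,s)$ is the $m\times m$ matrix formed by an $s\times r$ array of generic Hankel blocks in disjoint sets of variables, with widths $\nu$ and with heights differing by at most one. For balanced $\nu$ it is, up to the order of rows and columns, the generic {\sc block Hankel matrix}, whose entries are subject only to $a_{i+s,j}=a_{i,j+r}$. If in addition $s=1$, it is $\mathcal C_{m,r}$. Each block is $1$-generic, hence so is $\cH(\nu,s)$, and its determinant is irreducible \cite{Ei}.

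Put $p=m-s$. Let $P_1$ and $P_2$ be the $p\times m$ matrices that delete, respectively, the last and the first row of each block, and let $P$ be $P_1$ stacked on $P_2$. For a $2p\times2q$ matrix $T=(T_{ij})_{i,j=1,2}$, set $\tau(T)=T_{11}+T_{22}$. The values of $\cH(\nu,s)$ form the space
$$L=\{A:\tau(PAQ)=0\},\qquad N:=\dim L=m^2-pq.$$
Its annihilator for the trace form is $L^\perp=\{Q\hat ZP\}$, where $Z\in\Hom(\CC^p,V_-)$ and $\hat Z=Z\oplus Z$.

\subsection{The polar degree in terms of critical points}

For any $p$ and $\nu$, put
$$\cT(p,\nu)=\{GQ: G\in\Hom(V,\CC^{2p})\},\qquad \cX(p,\nu)=\{X\in\cT(p,\nu):\tau(X)=0\}.$$
For $T\in\cT(p,\nu)$ let $\Phi_T(Z)=\det(I+T\hat Z)$. Where this is nonzero, let $T*Z=(I+T\hat Z)^{-1}T$. Then $(T*Z)*Z'=T*(Z+Z')$ and, with $X=T*Z$,
$$\log\Phi_T(Z+Z')=\log\Phi_T(Z)+\tr(\tau(X)Z')-\tfrac12\tr(\tau(X\hat Z'X)Z')+\cdots.$$
Critical points of a function are always taken outside its zero locus. Thus $Z$ is critical for $\Phi_T$ if and only if $X\in\cX(p,\nu)$. It is then nondegenerate if and only if $Z'\mapsto\tau(X\hat Z'X)$ is injective, in which case we call $X$ {\sc regular}. Changes of basis in $\CC^p$ and $V_-$ affect none of these notions.

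By the exactness of the Koszul complex $0\to V_-\to V^2\to V_+\to0$, the elements of $\cX(p,\nu)$ are uniquely of the form
\begin{equation}\label{Xg}
X_g=\begin{pmatrix}guv&-gv^2\\ gu^2&-guv\end{pmatrix},\qquad g\in\Hom(V_+,\CC^p).
\end{equation}
Hence $(X,Z)\mapsto X*(-Z)$ is a rational map $\cX(p,\nu)\times\Hom(\CC^p,V_-)\dashrightarrow\cT(p,\nu)$ between vector spaces of the same dimension $2pm$. Its fiber over $T$ is the critical scheme of $\Phi_T$. Let $\delta(p,\nu)$ denote its degree.

\begin{Lemma}\label{count}
\begin{enumerate}
\item[{\rm(a)}] For general $T$, the function $\Phi_T$ has $\delta(p,\nu)$ critical points. They are nondegenerate, and the corresponding matrices $T*Z$ lie in any prescribed dense open subset of $\cX(p,\nu)$.
\item[{\rm(b)}] No $\Phi_T$ has more than $\delta(p,\nu)$ nondegenerate critical points. In particular, $\delta(p,\nu)>0$ if and only if $\cX(p,\nu)$ has a regular element.
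\item[{\rm(c)}] Inserting or deleting widths equal to $1$ does not change $\delta(p,\nu)$. If $\nu'\succeq\nu$, then $\delta(p,\nu')\leq\delta(p,\nu)$.
\end{enumerate}
\end{Lemma}
\demo Part (a) follows from generic smoothness and the equality of dimensions. Nondegenerate critical points persist under small perturbations of $T$. This gives (b) and, by the degeneration of pencils recalled above, the inequality in (c). A width $1$ contributes no column to $T$.\qed

\begin{Proposition}\label{polar}
Let $f=\det\cH(\nu,s)$. For $A\in L$, let $\Theta(A)$ be the determinant of $Z\mapsto\tau(X\hat ZX)$, where $X=PAQ$. Then $\delta(f)=\delta(m-s,\nu)$ and, up to a nonzero constant,
$$H(f)=f^{N-2m}\,\Theta.$$
\end{Proposition}
\demo The map $d\log f$ sends $A$ to $A^{-1}$ modulo $L^\perp$. Being homogeneous of degree $-1$, it has degree $\delta(f)$. Its fiber over the class of a general matrix $S$ corresponds to the $Z$ with $(S+Q\hat ZP)^{-1}\in L$. These are the critical points of
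$$\det(S+Q\hat ZP)=\det S\cdot\Phi_T(Z),\qquad T=PS^{-1}Q.$$
The pencil $(P_1,P_2)$ has a dense orbit, so $T$ is general in $\cT(p,\nu)$ up to a change of basis in $\CC^p$. This proves the first assertion.

The Hessian of $-\log f$ is the restriction to $L$ of the form $\tr(A^{-1}BA^{-1}B')$. On the space of all matrices this form has determinant $\pm f^{-2m}$, and its inverse form is $\tr(ACAC')$. The restriction of the latter to $L^\perp$ has determinant $\pm\Theta$. Jacobi's theorem on complementary minors gives $H(\log f)=f^{-2m}\Theta$ up to a constant. By Euler's formula, $H(\log f)=-f^{-N}H(f)/(m-1)$.\qed

\subsection{The Hessian as a second difference}

For $\zeta\in\Hom(V_+,V_-)$ put
$$\Delta\zeta=u^2\zeta v^2-2uv\,\zeta\,uv+v^2\zeta u^2\in\Hom(V_-,V_+).$$
This operator acts separately on each block of $\zeta$, as the second difference along diagonals:
$$(\Delta\zeta)_{a,\beta}=\zeta_{a-1,\beta-1}-2\zeta_{a,\beta}+\zeta_{a+1,\beta+1},$$
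nonexistent rows being read as zero. It is symmetric, in the sense that $\tr(\zeta\,\Delta\zeta')=\tr(\zeta'\,\Delta\zeta)$.

From (\ref{Xg}) one gets $\tau(X_g\hat ZX_g)=-g\,\Delta(Zg)$. So for $q>0$ the matrix $X_g$ is regular if and only if $g$ is surjective and, with $\Lambda=\ker g$, the system
\begin{equation}\label{kernel}
\zeta(\Lambda)=0,\qquad\im\Delta\zeta\subset\Lambda
\end{equation}
has only the zero solution.

\begin{Lemma}\label{green}
The operator $\Delta$ is invertible on $\Hom(V_+(k),V_-(k))$. For $a\neq\beta$, the matrix $\Delta^{-1}(e_a\otimes e_\beta^*)$ is supported on the diagonal through $(a,\beta)$. Its entry in row $i$ is $\max(a-i,0)$ if $a>\beta$, and $\max(i-a,0)$ if $a<\beta$.
\end{Lemma}
\demo The formulas are checked by taking second differences. On the main diagonal, $\Delta$ is the second difference with zero boundary values, which is invertible.\qed

\subsection{Projections of scrolls}

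Identify $V_+(n)$ and $V(n)$ with the polynomials in $t$ of degree $\leq n$ and $<n$. Then $V_+$ is the space of linear forms on the $r$-dimensional rational normal scroll $S(\nu)$ of degree $m$. A general subspace $\Lambda\subset V_+$ of dimension $r+1$ defines a projection $S(\nu)\to\pp^r$.

Write a basis of $\Lambda$ as an $r\times(r+1)$ polynomial matrix $\Lambda(t)$, and let $w(t)$ be its vector of signed maximal minors. The Jacobian of the projection is linear in the fiber coordinates of the scroll, with coefficient vector $\Lambda'(t)w(t)$. So the {\sc projection-ramification map} of \cite{DDP} is $\Lambda\mapsto[\Lambda'(t)w(t)]$. Its source and target both have dimension $(r+1)(m-1)$, and {\sc maximal variation} means that it is dominant.

\begin{Proposition}\label{scroll}
After a birational identification of their sources, the polar map of $\det\cH(\nu,1)$ is the projection-ramification map of $S(\nu)$.
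\end{Proposition}
\demo We use the Christoffel--Darboux argument. View $A\in L$ as a functional on $\bigoplus_j\CC[t]_{\leq m+n_j-2}$, its matrix being that of the pairing $A(hy)$ for $\deg h<m$ and $y\in V$. If this matrix is invertible, then
$$\Lambda=\{y\in V_+: A(hy)=0\text{ whenever }\deg h\leq m-2\}$$
has dimension $r+1$. Let $w\neq0$ be any polynomial vector of degree $\leq m$ with $\Lambda(t)w(t)=0$, and put
$$K(t,t_1)=\Lambda(t)w(t_1)/(t-t_1)\neq0.$$
On polynomials of degree $<m$, the functional $h\mapsto A(hK(\cdot,t_1))$ kills those vanishing at $t_1$. Hence it equals $\kappa(t_1)h(t_1)$ for a polynomial $\kappa$, and taking $h=t^{m-1}$ shows that $\kappa$ is constant. Thus $K$ is a nonzero multiple of $A^{-1}$.

If $\Lambda(t)$ had rank $<r$, its minors would provide such a $w$ of degree $<m$. Then $K$ and $t_1K$ would both be multiples of $A^{-1}$, which is absurd. So we may take for $w$ the vector of maximal minors. It follows that $\Lambda$ determines $[A]$. Since $N-1=(r+1)(m-1)$, the map $[A]\mapsto\Lambda$ is birational. Finally, the class of $K$ modulo $L^\perp$ is $K(t,t)=\Lambda'(t)w(t)$.\qed

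\section{Matrices. I: catalecticants and block Hankel}

\subsection{A reflection}

Let $\nu=(k^b)$ and $T=GQ$, so that $\Phi_T(Z)=\det(I+Q\hat ZG)$. Regard an endomorphism $Y$ of $V$ as a tuple $(Y_1,\ldots,Y_b)$ of elements of $E=\Hom(V,V(k))$, and give $E$ the entrywise bilinear form. As $Z$ varies, $Q\hat ZG$ runs over $U^b$, where $U\subset E$ is a linear image of $\Hom(\CC^p,V_-(k))$.

\begin{Lemma}\label{inversion}
Let $U\subset E$ be a subspace, and let $Y^0_1,\ldots,Y^0_b\in E$ be independent modulo $U$. Put $U_1=U+\sum\CC Y^0_i$. Then $Y\mapsto Y^\vee=(Y^{-1})^t$ is a bijection between the critical points of the determinant on $Y^0+U^b$ and those on
$$\{Y'\in(U^\perp)^b:\langle Y^0_i,Y'_j\rangle=k\delta_{ij}\},$$
which is a translate of $(U_1^\perp)^b$.
\end{Lemma}
\demo The differential of $\log\det$ at $Y$ is $Y^\vee$, and $\langle Y_i,Y_j^\vee\rangle=k\delta_{ij}$ for every invertible $Y$. If $Y$ is critical on the first space, then $Y^\vee\in(U^\perp)^b$, so $Y^\vee$ lies in the second space. It is critical there because $Y\in U_1^b$. Conversely, if $Y^\vee$ is critical on the second space, then $Y_i\in U_1$ and $Y_i-Y_i^0$ is orthogonal to all the $Y_j^\vee$. This forces $Y_i-Y_i^0\in U$, and $Y$ is critical since $Y^\vee\in(U^\perp)^b$.\qed

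\medskip

Put $\pi(p,q)=\delta(p,(2^q))$. Since $\cT(p,(2^q))$ consists of all $2p\times2q$ matrices, $\pi(p,q)\geq\delta(p,\nu)$ for every type with $\sum(n_j-1)=q$.

\begin{Proposition}\label{reflection}
\begin{enumerate}
\item[{\rm(a)}] $\pi(p,0)=1$ and $\pi(p,q)=\pi(q,p)$.
\item[{\rm(b)}] $\pi(p,q)=0$ if $p>3q>0$.
\item[{\rm(c)}] $\pi(p,q)=\pi(3q-p,q)$ if $0\leq p\leq3q$.
\end{enumerate}
\end{Proposition}
\demo (a) The first equality is trivial and the second comes from transposition.

(b) Here $\dim V_+=3q<p$, so no $g$ is surjective.

(c) Take $k=2$ and $b=q$. For general $G$, the space $U$ is a general $p$-dimensional subspace of the $4q$-dimensional space $E$. Right multiplication by $GL(V)$ moves $I$ to a general $Y^0$. So $\pi(p,q)$ counts the critical points for a general datum consisting of a flag $U\subset U_1$ of dimensions $p,p+q$ and a basis of $U_1/U$. Lemma~\ref{inversion} replaces this datum by the flag $U_1^\perp\subset U^\perp$ and twice the dual basis. That is a general datum with $3q-p$ in place of $p$.\qed

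\subsection{Cycles}

We now construct regular matrices. A {\sc cycle} of length $\ell$ consists of a nonempty $\ell$-periodic set $M\subset\ZZ$ of {\sc marks} and a {\sc twist} $t\in\CC^*$. The gaps between consecutive marks in one period form a type with sum $\ell$. Present $\CC^\ell$ by generators $\bar e_a$, $a\in\ZZ$, and relations $\bar e_{a+\ell}=t\bar e_a$. Define $g\colon V_+\to\CC^\ell$ by $e_a\mapsto\bar e_{\kappa+a}$ on the block that starts at the mark $\kappa$. Thus $g$ glues the end of each block to the start of the next one, and the basis of $V_-$ is identified with the unmarked $\bar e_a$ in one period.

We call a cycle, or a direct sum of cycles of the same length, regular if $X_g$ is regular. The system (\ref{kernel}) splits according to the diagonals of $\zeta$. If the rows belong to the cycle $(M,t)$ and the columns to $(M',t')$, a diagonal is a sequence $(y_i)_{i\in\ZZ}$ such that, for some shift $j\in\ZZ$,
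\begin{equation}\label{spline}
y_i=0\ \ (i\in M+j),\qquad y_{i-1}-2y_i+y_{i+1}=0\ \ (i\notin M'),\qquad y_{i+\ell}=(t'/t)y_i.
\end{equation}
Indeed, at a marked row the condition $\im\Delta\zeta\subset\Lambda$ says that the two neighboring entries have sum zero. So the sequence is affine between consecutive points of $M'$ and has prescribed zeros.

\begin{Lemma}\label{cycles}
\begin{enumerate}
\item[{\rm(a)}] A cycle with one gap is regular.
\item[{\rm(b)}] A cycle with two gaps $x_1,x_2$ is regular if $\ell=x_1+x_2$ does not divide $x_1^2$.
\item[{\rm(c)}] If $p\geq2d\geq2$, there is a regular sum of cycles with total length $p$ and with $d$ gaps in all.
\end{enumerate}
\end{Lemma}
\demo (a) A periodic sequence that is affine over a whole period is constant, and it has a zero.

(b) The sequence is affine on two arcs of a circle and has two prescribed zeros. If it is nonzero, these cannot lie on the same closed arc, so there is one in the interior of each. Their distances $l_1,l_2$ from a common endpoint satisfy $l_1/x_1=l_2/x_2$ and $l_1+l_2\in\{x_1,x_2\}$. Since $l_1=x_1(l_1+l_2)/\ell$ is an integer, $\ell$ divides $x_1^2$.

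(c) Write $\theta=p/d=\ell/d_0$ in lowest terms. Take $d/d_0$ cycles with marks $\kappa_i=\lfloor i\theta\rfloor$ and general twists. The set $M+j$ consists of the numbers $l_i=\lfloor i\theta+\gamma\rfloor$ for some $\gamma\in[0,\theta)$. Put $\xi_i=l_i-\kappa_i\geq0$ and $\eta_i=\kappa_{i+1}-l_i\geq0$. Then (\ref{spline}) reduces to the $d_0$ equations $\eta_iy_{\kappa_i}+\xi_iy_{\kappa_{i+1}}=0$, whose determinant is
$$\prod_{i=0}^{d_0-1}\eta_i-(-1)^{d_0}\,\frac{t'}{t}\prod_{i=0}^{d_0-1}\xi_i.$$
As $\theta\geq2$, either $\gamma\geq1$ or $\theta-\gamma\geq1$, so one of the two products is positive. This settles the case of two different cycles.

For a single cycle, $t'=t$, and the determinant can vanish only if $d_0$ is even and $\prod\xi_i=\prod\eta_i>0$. The $\xi_i$ differ among themselves by at most one, and so do the $\eta_i$. The product of such a list of positive integers is a strictly increasing function of its sum. Hence $\sum\xi_i=\sum\eta_i$, and $\ell=\sum\xi_i+\sum\eta_i$ is even. This contradicts $\gcd(\ell,d_0)=1$.\qed

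\subsection{A second critical point}

Let $\nu^\flat$ be obtained from $\nu$ by replacing a width $n\geq3$ with the two widths $2$ and $n-1$. Identify $V_-(n)$ with $V_-(2)\oplus V_-(n-1)$ by separating $e_1$ from $e_2,\ldots,e_{n-1}$. Index the corresponding columns of $T$ by pairs $(1,a)$ and $(2,a)$. The space $\cT(p,\nu)$ is defined by requiring, within each block, that columns $(1,a)$ and $(2,a+1)$ have sum zero. Passing to $\nu^\flat$ drops this requirement for $a=1$ in the chosen block. In particular $\cT(p,\nu)\subset\cT(p,\nu^\flat)$.

\begin{Proposition}\label{split}
If $\nu$ is the type of a regular sum of cycles of total length $p$, then $\delta(p,\nu^\flat)\geq2$.
\end{Proposition}
\demo By (\ref{Xg}), the matrix of the sum of cycles is a direct sum of {\em cells}. The $a$th cell has rows and columns $(1,a),(2,a+1)$, except that a column with marked index is absent. Each cell has rank at most one. Let $0$ and $n$ be the marks bounding the chosen gap, and call the cell $a=1$ special.

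Let $\mathcal U$ be the set of matrices $X$ supported on these cells, with all entries in the cells nonzero, with $\tau(X)=0$, and with all nonspecial cells of rank at most one. This is an algebraic torus. It contains the given regular matrix, so its general element is regular. After rescaling the basis of $V_-$, any element of $\mathcal U$ belongs to $\cX(p,\nu^\flat)$.

Take $X\in\mathcal U$ general, and take $Z$ diagonal, with entries $z_a$ at the unmarked indices; put $z_a=0$ at the marks. Then $X*Z$ is supported on the same cells, so $\tau(X*Z)$ is diagonal. Hence a point that is critical among diagonal matrices is critical.

After rescaling the $z_a$, each nonspecial cell contributes the factor $1+z_a-z_{a+1}$ to $\Phi_X$. With $x=z_1$ and $y=z_2$, the special cell $(c_{ij})$ contributes
$$F=1+x-y+\epsilon xy,\qquad\text{where }\epsilon=t-1,\quad t=\frac{c_{12}c_{21}}{c_{11}c_{22}}.$$
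Here $t$ is general. At a critical point, two nonspecial factors sharing a variable are equal. So $z_a=0$ outside the chosen gap, and the last $n-2$ factors of that gap equal $1+y/(n-2)$. With $\omega=(n-1)/(n-2)$, the two remaining equations are
$$ty=2x(1+\epsilon y),\qquad tx=\omega y(1-\epsilon x).$$
Away from the origin they are linear in $1/x$ and $1/y$. There is exactly one further solution $Z_1$, namely
$$x=\frac{t^2-2\omega}{2\epsilon(t-\omega)},\qquad y=\frac{t^2-2\omega}{\omega\epsilon(2-t)}.$$
At this point
$$F=(1+\epsilon y)(1-x)=(1-\epsilon x)\Bigl(1+\frac y{n-2}\Bigr)=\frac{t(2\omega-t)}{2\omega\epsilon},\qquad(1+\epsilon y)(1-\epsilon x)=\frac{t^2}{2\omega},$$
so $\Phi_X(Z_1)\neq0$.

It remains to see that $X'=X*Z_1$ is regular. Its nonspecial cells are nonzero multiples of those of $X$. Its special cell is obtained by multiplying $c_{11}$ by $1+\epsilon y$ and $c_{22}$ by $1-\epsilon x$, and then dividing all four entries by $F$. Thus $X'\in\mathcal U$, and its parameter $t'=2\omega/t$ is again general. The nonzero diagonal critical point for $X'$ must be $-Z_1$, whence $X''=X$. So $X\mapsto X'$ is a birational involution of $\mathcal U$, and $X'$ is regular for general $X$. Lemma~\ref{count}(b) concludes.\qed

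\subsection{The classification}

\begin{Theorem}\label{main1}
Let $m\geq2$ and $1\leq s\leq r\leq m$. Let $f$ be the determinant of the generic $m\times m$ matrix with $a_{i+s,j}=a_{i,j+r}$.
\begin{enumerate}
\item[{\rm(a)}] $f$ is homaloidal if and only if, for some integers $i,j\geq0$,
$$(m-s,\,r-s)=j\,(F_{2i+2},F_{2i+1})\quad\text{or}\quad(m-s,\,r-s)=(F_{2i+1},F_{2i}).$$
\item[{\rm(b)}] In every other case, $H(f)=0$ if $m-s<\varphi\,(r-s)$, and $\delta(f)\geq2$ if $m-s>\varphi\,(r-s)$.
\end{enumerate}
\end{Theorem}
\demo Put $p=m-s\geq q=m-r$ and $d=p-q$, and let $\nu$ be balanced. Then $\delta(f)=\delta(p,\nu)$.

\smallskip

{\sc Claim}: If $q\leq p<2q$ and $(p,q)\neq(1,1)$, then $\pi(p,q)\geq\delta(p,\nu)\geq2$.

\smallskip

Suppose $d>0$. Since $p>2d$, Lemma~\ref{cycles}(c) gives a regular sum of cycles with a gap of size at least $3$. Proposition~\ref{split} gives a type with $d+1$ widths, sum $p+1$ and degree at least $2$. If $d=0$, the type $(p+1)$ has the same properties, because the Hankel determinant of size $p+1\geq3$ has polar degree $\frac1{p+1}\binom{2p}p\geq 2$ (\cite{No}; see also \cite{CMRS}). In both cases insert $s-1$ widths equal to $1$ and apply Lemma~\ref{count}(c). This proves the claim.

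For the pairs not covered by the claim, $m\geq2q$. All widths are then at most $2$, and $\delta(f)=\pi(p,q)$. It is therefore enough to decide when $\pi(p,q)$ is $0$, $1$ or larger.

As long as $0<2q\leq p\leq3q$, replace $(p,q)$ by $(q,3q-p)$. This lowers $p$ and preserves the inequalities $p\geq q\geq0$. It also preserves $\pi$, by Proposition~\ref{reflection}, and the number
$$\chi=p^2-3pq+q^2=d^2+pd-p^2.$$
The process stops at a pair of one of four kinds:
\begin{itemize}
\item $(j,0)$, where $\pi=1$;
\item $(1,1)$, where $\pi=1$ because $\Phi_T$ is a general quadratic in one variable;
\item a pair with $p>3q>0$, where $\pi=0$ and $\chi>0$;
\item a pair covered by the claim, where $\pi\geq2$ and $\chi<0$.
\end{itemize}
The inverse step is $(p,q)\mapsto(3p-q,p)$, and $F_{i+2}=3F_i-F_{i-2}$. So the pairs leading to the first two kinds are $j(F_{2i+2},F_{2i})$ and $(F_{2i+1},F_{2i-1})$, with $F_{-1}=1$. This is (a). Part (b) follows since $\chi<0$ if and only if $p>\varphi d$.\qed

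\subsection{Parabolism}

Let $f$ be an irreducible form in $N$ variables, and let $V(f)^*$ be the dual variety. By a formula of Segre, the Hessian matrix has rank $\dim V(f)^*+2$ modulo $f$ \cite[Lemma 7.2.7]{Ru}. Hence $f$ divides $H(f)$ with multiplicity at least $N-2-\dim V(f)^*$, the {\sc expected multiplicity}.

\begin{Theorem}\label{parabolic}
Let $f=\det\mathcal C_{m,r}$ with $m\geq3$, and suppose $H(f)\neq0$. Then $f$ divides $H(f)$ with exactly the expected multiplicity. This is $m-2$ if $r=1$, and $(m-1)(r-1)-1$ if $r\geq2$.
\end{Theorem}
\demo The gradient at a singular matrix is the class of its adjugate, which has rank at most one and is symmetric if $r=1$. So $\dim V(f)^*\leq2m-2$, and $\dim V(f)^*\leq m-1$ if $r=1$. As $N=(r+1)(m-1)+1$, the expected multiplicity is at least the stated number. We show that the true multiplicity is at most this number.

Let $r\geq2$. By Proposition~\ref{polar}, we must show that $f\nmid\Theta$. If $m>2q$, some width equals $1$. The variables of that column do not occur in $\Theta\neq0$, whereas $f$ involves them.

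If $m\leq2q$, Lemma~\ref{cycles}(c) gives a regular matrix of rank at most $p=m-1$. Write it as $P'SQ'$, with $S$ a singular $m\times m$ matrix, and perturb the pencils $P',Q'$ into their dense orbits. After changing bases we obtain $T=PS_1Q$, with $S_1$ singular, such that $\Phi_T$ has a nondegenerate critical point $Z$. The singular matrix $A=(I+S_1Q\hat ZP)^{-1}S_1$ satisfies $PAQ=T*Z$. Hence $A\in L$, $f(A)=0$ and $\Theta(A)\neq0$.

Let $r=1$. Take $A_\epsilon=D^t\,{\rm diag}(\epsilon,1,\ldots,1)\,D\in L$, with $D$ an invertible real Vandermonde matrix. At $A_\epsilon$, the Hessian form of $-\log f$ takes on $D^tBD\in L$ the value
$$\epsilon^{-2}B_{11}^2+2\epsilon^{-1}\sum_{j>1}B_{1j}^2+\sum_{i,j>1}B_{ij}^2.$$
The $m$ linear forms $B_{1j}$ are independent on $L$ by $1$-genericity, and the last sum is positive definite on their common real kernel. So the determinant of this form has a pole of order exactly $m+1$. Since $f(A_\epsilon)$ has a simple zero, $H(f)(A_\epsilon)$ vanishes to order $N-m-1=m-2$.\qed

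\section{Matrices. II: blocks of arbitrary widths}

Throughout this section $s=1$ and $r\geq2$. We put $p=m-1$ and $d=r-1$, and study the condition
\begin{equation}\label{star}
(r-1)(n_r+1)\leq2(m-1).
\end{equation}

\begin{Theorem}\label{main2}
Let $\nu=(n_1\leq\cdots\leq n_r)$ and $f=\det\cH(\nu,1)$.
\begin{enumerate}
\item[{\rm(a)}] If {\rm(\ref{star})} fails, then $H(f)=0$.
\item[{\rm(b)}] If {\rm(\ref{star})} holds and more than half of the widths are at least $10r^3$, then $\delta(f)\geq2$.
\item[{\rm(c)}] If {\rm(\ref{star})} holds, then $H(f)\neq0$ whenever $r-1$ divides $2(m-1)$, and also whenever $r$ is even and $m\geq10r^4$.
\item[{\rm(d)}] If $\nu=(1^{b+1},k^b)$ with $b\geq1$ and $k\geq2$, then $f$ is homaloidal.
\end{enumerate}
\end{Theorem}

By Lemma~\ref{count}(c), the lower bounds need only be proved for the most uneven admissible types. These consist of widths $1$, widths equal to the largest value $k$ allowed by (\ref{star}), and one or two others. We put the latter on a cycle and attach the blocks of width $k$ to it.

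\subsection{Attaching wide blocks}

Fix integers $k\geq2$, $b\geq0$, $h\in\{1,2\}$, $\ell$ and $c$ with
\begin{equation}\label{numbers}
d=2b+h,\qquad2\ell=h(k+1)+c,\qquad0\leq c<d.
\end{equation}
Put $W_\pm=V_\pm(k)$, and let $J\in\cX(k+1,(k))$ be the matrix (\ref{Xg}) for the identity of $W_+$.

Let $\mu$ be a type with $\dim V_-=\ell-h$; we denote its spaces by $V^0_\pm$. Given $X^0\in\cX(\ell,\mu)$ and $Y_1,\ldots,Y_b\in\cX(k+1,\mu)$, form the block triangular matrix
$$X^0[Y]=\begin{pmatrix}X^0&&&\\ Y_1&J&&\\ \vdots&&\ddots&\\ Y_b&&&J\end{pmatrix}\in\cX\bigl(\ell+b(k+1),\ \mu\cup(k^b)\bigr).$$
Call $X^0$ {\sc robust} if every subspace of $\cX(k+1,\mu)$ of codimension at most $c$ contains $Y_1,\ldots,Y_b$ for which $X^0[Y]$ is regular. This is an open condition on $X^0$, since Grassmannians are complete. Restricting to subspaces is what will later allow a second critical point to be carried along.

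\begin{Proposition}\label{attach}
Let $X^0$ come from a regular cycle of length $\ell$ and twist $1$, with $h$ gaps $x_1\leq x_h\leq k$. If $c>0$, assume that $x_1\geq3(d+1)^3$ and, in case $h=2$, that $\ell\geq3x_1$. Then $X^0$ is robust.
\end{Proposition}
\demo Let the $j$th block of the cycle start at the mark $\kappa_j$, where $\kappa_1=0$ and, if $h=2$, $\kappa_2=x_1$. Indices of gaps are read modulo $h$. The kernel $\Lambda_0$ of the gluing map has the basis
$$\lambda_j=e_0^{(j)}-e^{(j-1)}_{x_{j-1}},\qquad1\leq j\leq h.$$
The subspace $\Lambda$ attached to $X^0[Y]$ is the graph of maps $\alpha_1,\ldots,\alpha_b\in\Hom(\Lambda_0,W_+)$, and $Y_i\mapsto\alpha_i$ is linear and surjective. We must therefore choose the $\alpha_i$ in a given subspace $\cS$ of codimension at most $c$, so that (\ref{kernel}) has no nonzero solution.

\medskip

{\bf Step 1.} {\em The space $\cK=\{z\in\Hom(W_+,V^0_-):\im\Delta z\subset\Lambda_0\}$ has dimension $c$.}

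A diagonal of such a $z$ is an affine sequence on the columns $0,\ldots,k$ that vanishes in the marked rows. It meets a marked row, as the gaps are at most $k$, and it can be nonzero precisely when it meets only one. If that is the row $\kappa_j$, met in column $\beta$, the condition is
$$\beta\in I_j:=[\,k+1-x_j,\ x_{j-1}-1\,].$$
This interval contains $c/h$ integers. So $\cK$ has the basis $z_{j,\beta}$, $\beta\in I_j$, where
\begin{equation}\label{basis}
z_{j,\beta}(e_a)=(a-\beta)\,\bar e_{\kappa_j+a-\beta},\qquad\Delta z_{j,\beta}=\lambda_j\otimes e_\beta^*.
\end{equation}
Now $\cK$ is the kernel of the map $\Hom(W_+,V_-^0)\to\Hom(W_-,V_+^0/\Lambda_0)$ induced by $\Delta$. The dimensions of source and target differ by $(k+1)(\ell-h)-(k-1)\ell=c$, so this map is onto. Transposing, we see that
\begin{equation}\label{inj}
\Delta\text{ is injective on }\Hom(V^0_+/\Lambda_0,W_-).
\end{equation}

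\medskip

{\bf Step 2.} {\em Reduction to a bilinear form on $\cK^b$.}

Since the cycle is regular, each $\psi\in\Hom(\Lambda_0,V_-^0)$ has a unique extension $R(\psi)$ to $V_+^0$ with $\im\Delta R(\psi)\subset\Lambda_0$. For $\alpha,\alpha'\in\Hom(\Lambda_0,W_+)$ and $z,z'\in\cK$, put
$$\Omega(\alpha,z;\alpha',z')=\tr\bigl(\Delta^{-1}(\alpha\,\Delta z')\,\alpha'\,\Delta z\bigr)-\tr\bigl(z\alpha\,\Delta R(z'\alpha')\bigr).$$
The symmetry of $\Delta$ shows that $\Omega$ is unchanged when $(\alpha,z)$ and $(\alpha',z')$ are exchanged.

Let $\zeta=(\zeta_{ij})_{0\leq i,j\leq b}$ solve (\ref{kernel}), the index $0$ referring to the cycle. For $i,j\geq1$, the condition on the image gives
$$z_j:=\zeta_{0j}\in\cK,\qquad\zeta_{ij}=\Delta^{-1}(\alpha_i\,\Delta z_j),\qquad\im\Delta\zeta_{00}\subset\Lambda_0,\qquad\Delta\zeta_{i0}=\alpha_i\,\Delta\zeta_{00}.$$
The condition $\zeta(\Lambda)=0$ gives
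$$\zeta_{00}=-\sum_jR(z_j\alpha_j),\qquad\zeta_{i0}|_{\Lambda_0}+\sum_j\zeta_{ij}\alpha_j=0.$$
Compose the last equation with $\Delta z$, for $z\in\cK$, and take traces. Since $\tr(\zeta_{i0}\,\Delta z)=\tr(z\,\Delta\zeta_{i0})$, we get
\begin{equation}\label{reduced}
\sum_j\Omega(\alpha_i,z;\alpha_j,z_j)=0\qquad(1\leq i\leq b,\ z\in\cK).
\end{equation}
If all $z_j$ vanish, then so do $\zeta_{ij}$ and $\zeta_{00}$, and so does $\zeta_{i0}$ by (\ref{inj}). It therefore suffices that (\ref{reduced}) have only the zero solution. This is automatic if $c=0$, so assume $c>0$.

\medskip

{\bf Step 3.} {\em Mutually orthogonal pairs.}

Let $\gamma_j$ be the midpoint of $I_j$. For $1\leq l\leq d^2$, choose an index $j=j(l)$ and put
$$\alpha_l^\pm=e_a\otimes\lambda_j^*,\qquad a=\gamma_j\pm\bigl(ld+\tfrac12(c/h-1)\bigr).$$
These two values of $a$ lie at distance $ld$ from $I_j$. They belong to $[0,k]$, because $I_j$ is at distance at least $x_1-c$ from $0$ and from $k$.

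Take two maps $\alpha=e_a\otimes\lambda_j^*$ and $\alpha'=e_{a'}\otimes\lambda_{j'}^*$ from this list, and take $z=z_{i,\beta}$ and $z'=z_{i',\beta'}$. We claim that $\Omega(\alpha,z;\alpha',z')$ is positive if
\begin{equation}\label{match}
\{\alpha,\alpha'\}=\{\alpha_l^+,\alpha_l^-\}\text{ for some }l,\qquad i=i'=j(l),\qquad\beta+\beta'=2\gamma_{j(l)},
\end{equation}
and is zero otherwise. Put
$$D=(a-\gamma_j)+(a'-\gamma_{j'})-(\beta-\gamma_i)-(\beta'-\gamma_{i'}),\qquad\text{so that }|D|<2d^3+2d<x_1.$$

By (\ref{basis}), the first term of $\Omega$ vanishes unless $i'=j$, $i=j'$ and $a+a'=\beta+\beta'$. In that case $D=0$ and $i+i'=j+j'$.

For the second term, grade the cycle by $\ZZ/\ell$; both $\Delta$ and $R$ preserve degrees. If $h=2$, then $\gamma_1-\gamma_2=x_2-x_1$. In either case $z\alpha$ has degree
$$\kappa_i+a-\beta-\kappa_j\equiv(a-\gamma_j)-(\beta-\gamma_i)+(j-i)x_1\pmod\ell.$$
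So the second term vanishes unless $D+(j+j'-i-i')x_1\equiv0\pmod\ell$. When $h=2$, the numbers $x_1$ and $2x_1$ are at distance at least $x_1$ from $\ell\ZZ$. Hence again $D=0$ and $i+i'=j+j'$.

Finally, $|\beta-\gamma_i|+|\beta'-\gamma_{i'}|<d$, while $|(a-\gamma_j)+(a'-\gamma_{j'})|\geq d$ unless $\alpha,\alpha'$ form a pair $\alpha_l^\pm$. Thus the conditions $D=0$ and $i+i'=j+j'$ imply (\ref{match}).

Now assume (\ref{match}). By symmetry we may take $\alpha=\alpha_l^+$. Put $\rho=a-\beta=\beta'-a'$, so that $0<3\rho<x_1$. By Lemma~\ref{green}, the first term of $\Omega$ is $\rho$. Moreover
$$z\alpha=\rho\,\bar e_{\kappa_j+\rho}\otimes\lambda_j^*,\qquad z'\alpha'=-\rho\,\psi,\qquad\text{where }\psi=\bar e_{\kappa_j-\rho}\otimes\lambda_j^*.$$
The matrix $R(\psi)$ is supported on one diagonal. On the columns $0,\ldots,x_n$ of the $n$th block it is affine, say with slope $\sigma_n$, and it vanishes in column $\rho$. Therefore
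$$\Delta R(\psi)=\sum_n\sigma_n\,\lambda_n\otimes\bar e^{\,*}_{\kappa_n+\rho},\qquad-\rho\sigma_n-(x_{n-1}-\rho)\sigma_{n-1}=\delta_{nj}.$$
The second set of equations expresses that $R(\psi)$ extends $\psi$. It shows that the $\sigma_n$ are real and that $\max|\sigma_n|\leq1/(x_1-2\rho)<1/\rho$. Hence $\Omega=\rho+\rho^2\sigma_j>0$, as claimed.

\medskip

{\bf Step 4.} {\em Choice of the $\alpha_i$.}

Since $bh(c+1)\leq d^2$, we can reserve for each $i\leq b$ and $j\leq h$ its own set of $c+1$ values of $l$, and set $j(l)=j$ on it. Let $E_i$ be the span of all the $\alpha_l^\pm$ reserved for $i$. If $\alpha_i\in E_i$ for all $i$, then the system (\ref{reduced}) is block diagonal by Step 3.

Write $\alpha_i=\sum(y_l\alpha_l^++y_l'\alpha_l^-)$. The $i$th block pairs $z_{j,\beta}$ only with $z_{j,2\gamma_j-\beta}$. The corresponding entry is $\sum\omega_ly_ly_l'$ with all $\omega_l>0$, the sum being over the values reserved for $(i,j)$. This quadratic form on $E_i$ has rank $2c+2$, so it does not vanish identically on $E_i\cap\cS$, which has codimension at most $c$. A general $\alpha_i\in E_i\cap\cS$ makes all these entries nonzero, and the block is then invertible.\qed

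\begin{Proposition}\label{lift}
If $\cX(\ell,\mu)$ has a robust element and $\delta(\ell,\mu)\geq2$, then
$$\delta\bigl(\ell+b(k+1),\ \mu\cup(k^b)\bigr)\geq2.$$
\end{Proposition}
\demo We may assume $b\geq1$. By Lemma~\ref{count}(a), there are robust elements $X^0$ and $X^1=X^0*Z^0$ of $\cX(\ell,\mu)$ with $Z^0\neq0$. Let $Z$ be the matrix whose first block column is $Z^0,Z_1,\ldots,Z_b$, with $Z_i\in\Hom(\CC^\ell,W_-)$, and whose other blocks are zero. Then $X^0[Y]*Z$ is block triangular with diagonal blocks $X^1,J,\ldots,J$, and its blocks below $X^1$ are
$$Y_i'=Y_i(I-\hat Z^0X^1)-J\hat Z_iX^1.$$
Thus $Z$ is critical exactly when $\tau(Y_i')=0$ for all $i$.

The map $Z_i\mapsto\tau(J\hat Z_iX^1)$ is injective, because it is a restriction of the Hessian operator of any regular matrix $X^1[\,\cdot\,]$. Its cokernel has dimension $(k+1)(\ell-h)-(k-1)\ell=c$. So the equation $\tau(Y_i')=0$ is solvable for $Y_i$ in a subspace $\cS^0$ of codimension at most $c$, and the solution $Z_i$ is unique and linear in $Y_i$.

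Starting instead from $X^1$ and $-Z^0$ gives a subspace $\cS^1$. The two constructions are inverse to each other, so $Y_i\mapsto Y_i'$ is an isomorphism $\cS^0\to\cS^1$. By robustness, both $X^0[Y]$ and $X^1[Y']$ are regular for general $Y\in(\cS^0)^b$. Then $0$ and $Z$ are distinct nondegenerate critical points.\qed

\subsection{Proof of Theorem~\ref{main2}}

(a) Failure of (\ref{star}) implies $n_r\geq2$. Let $\Lambda\subset V_+$ have codimension $p$, that is, dimension $r+1$. The maps $\zeta\colon V_+/\Lambda\to V_-(n_r)$ form a space of dimension $p(n_r-1)$. The operator $\Delta$ sends it to $\Hom(V_-,V_+(n_r))$, of dimension $(p-d)(n_r+1)$. The difference is $d(n_r+1)-2p>0$. So (\ref{kernel}) always has a nonzero solution, and $\delta(f)=0$.

\medskip

(d) Here $p=b(k+1)$ and $\delta(f)=\delta(p,(k^b))$. For the type $(k^b)$ we may take $g$ bijective, and $X_g$ is regular by Lemma~\ref{green}. Hence a general $\Phi_T$ has a nondegenerate critical point. In the notation of Lemma~\ref{inversion}, nondegeneracy forces $\dim U=p(k-1)=(k^2-1)b$. Pairing with $Y^\vee$ at a critical point shows that the components of $Y^0=I$ are independent modulo $U$. Thus $U_1=E$, and the second space of that lemma is a single point. So $\delta(f)=1$.

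\medskip

For the remaining parts, put
$$k=\lfloor2p/d\rfloor-1,\qquad c=2p-d(k+1).$$
Condition (\ref{star}) says that $n_r\leq k$. If $k=1$, then $q=0$ and $\delta(f)=1$; so assume $k\geq2$. Write $d=2b+h$ with $h\in\{1,2\}$, and put $\ell=p-b(k+1)$. Then (\ref{numbers}) holds.

Each comparison type $\nu'$ below has $r$ widths with sum $m$, of which the $b$ largest equal $k$. To verify $\nu'\succeq\nu$, it is therefore enough to compare the sums of the $i$ smallest widths for $i\leq b+h$.

\medskip

(c) If $c=0$ and $d$ is even, then $(1^{d/2+1},k^{d/2})\succeq\nu$, and (d) applies. In the other cases $h=1$, and either $c=0$ or $k\geq n_r\geq m/r\geq10r^3$. Then $\ell\leq k$, and if $c>0$ also $\ell>k/2\geq3r^3$. By Lemma~\ref{cycles}(a) and Proposition~\ref{attach}, the cycle with the single gap $\ell$ is robust. Since $\nu'=(1^{b+1},\ell,k^b)\succeq\nu$, we get $\delta(f)\geq\delta(p,\nu')>0$.

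\medskip

(b) Again $k\geq10r^3$. Suppose first that $h=1$, and put $\mu=(2,\ell-1)=(\ell)^\flat$. The robust matrix just found belongs to $\cX(\ell,\mu)$. It is robust there too, because a subspace of $\cX(k+1,\mu)$ of codimension at most $c$ meets $\cX(k+1,(\ell))$ in codimension at most $c$. Also $\delta(\ell,\mu)\geq2$ by Proposition~\ref{split}. Proposition~\ref{lift} gives $\delta(p,\nu')\geq2$ for $\nu'=(1^b,2,\ell-1,k^b)$. The hypothesis implies $n_{b+1}\geq2$, so $\nu'\succeq\nu$.

Suppose now that $h=2$, so that $\ell=k+1+c/2>10r^3$. Choose $x_1\in\{3r^3,3r^3+1\}$ with $\ell\nmid x_1^2$, which is possible because the two numbers are coprime. Put $x_2=\ell-x_1$ and $\mu=(x_1,x_2)$. Then $x_2\leq k$ and $\ell\geq3x_1$. By Lemma~\ref{cycles}(b) and Proposition~\ref{attach}, $\cX(\ell,\mu)$ has a robust element. The cycle with gaps $1,\ell-1$ is also regular, so Proposition~\ref{split} and Lemma~\ref{count}(c) give
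$$\delta(\ell,\mu)\geq\delta(\ell,(2,\ell-2))=\delta(\ell,(1,2,\ell-2))\geq2.$$
Proposition~\ref{lift} gives $\delta(p,\nu')\geq2$ for $\nu'=(1^{b+1},x_1,x_2,k^b)$. The hypothesis implies $n_{b+2}\geq10r^3\geq x_1$, so $\nu'\succeq\nu$.

In both cases $\delta(f)\geq\delta(p,\nu')\geq2$.\qed

\medskip

Proposition~\ref{scroll} turns the theorem into a statement about ramification.

\begin{Corollary}
Let $S=S(n_1,\ldots,n_r)$ be a smooth rational normal scroll of dimension $r\geq2$ and degree $m$. Assume that $r-1$ divides $2(m-1)$, or that $r$ is even and $m\geq10r^4$, or that more than half of the $n_j$ are at least $10r^3$. Then the ramification divisors of the projections of $S$ to $\pp^r$ vary maximally if and only if
$$(r-1)(\max_j n_j+1)\leq2(m-1).$$
Under the last assumption, a general projection is never determined by its ramification divisor.
\end{Corollary}

\begin{Remark}\rm
(1) Part (d) of Theorem~\ref{main2} shows that, for odd $r$, it would not suffice in (b) to have $(r-1)/2$ large widths.

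(2) Condition (\ref{star}) alone does not imply $H(f)\neq0$. The type $(1^4,2^4)$ of $\mathcal C_{12,8}$ satisfies it, and the Hessian vanishes by Theorem~\ref{main1}. We do not settle Question~\ref{q2} in general for the unbalanced types outside the range of Theorem~\ref{main2}.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{Br} M. C. Brambilla, Cokernel bundles and Fibonacci bundles, Math. Nachr. {\bf 281} (2008); arXiv:math/0505290.

\bibitem{CRS} C. Ciliberto, F. Russo and A. Simis, Homaloidal hypersurfaces and hypersurfaces with vanishing Hessian, Adv. Math. {\bf 218} (2008), 1759--1805.

\bibitem{CMRS} R. Cunha, M. Mostafazadehfard, Z. Ramos and A. Simis, Coordinate sections of generic Hankel matrices, arXiv:2005.02909.

\bibitem{DE} J. Demmel and A. Edelman, The dimension of matrices (matrix pencils) with given Jordan (Kronecker) canonical forms, Linear Algebra Appl. {\bf 230} (1995).

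\bibitem{DDP} A. Deopurkar, E. Duryev and A. Patel, Ramification divisors of general projections, Doc. Math. {\bf 25} (2020).

\bibitem{Do} I. Dolgachev, Polar Cremona transformations, Michigan Math. J. {\bf 48} (2000), 191--202.

\bibitem{Ei} D. Eisenbud, Linear sections of determinantal varieties, Amer. J. Math. {\bf 110} (1988).

\bibitem{EKP} P. Etingof, D. Kazhdan and A. Polishchuk, When is the Fourier transform of an elementary function elementary?, Selecta Math. {\bf 8} (2002), 27--66.

\bibitem{Hu} J. Huizenga, Restrictions of Steiner bundles and divisors on the Hilbert scheme of points in the plane, Int. Math. Res. Not. (2013); arXiv:1102.5580.

\bibitem{MS} M. Mostafazadehfard and A. Simis, Homaloidal determinants, J. Algebra {\bf 450} (2016); arXiv:1407.8089.

\bibitem{No} J. Nogueira, Classes caracter\'{\i}sticas e secantes de curvas racionais normais, Ph.D. thesis, Universidade Federal Fluminense, 2020; arXiv:2309.09254.

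\bibitem{Po} A. Pokrzywa, On perturbations and the equivalence orbit of a matrix pencil, Linear Algebra Appl. {\bf 82} (1986).

\bibitem{Ru} F. Russo, {\em On the Geometry of Some Special Projective Varieties}, Springer, 2016.

\bibitem{SK} M. Sato and T. Kimura, A classification of irreducible prehomogeneous vector spaces and their relative invariants, Nagoya Math. J. {\bf 65} (1977), 1--155.

\bibitem{SW} I. J. Schoenberg and A. Whitney, On P\'olya frequency functions. III, Trans. Amer. Math. Soc. {\bf 74} (1953).

\bibitem{SU} B. Sturmfels and C. Uhler, Multivariate Gaussians, semidefinite matrix completion, and convex algebraic geometry, Ann. Inst. Statist. Math. {\bf 62} (2010).

\end{thebibliography}

\end{document}
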